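\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\forb}{forb}

\title{Products, blow-ups and forbidden submatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\forb(n,P)$ be the maximum number of distinct columns in a zero-one matrix with $n$ rows that contains no row and column permutation of $P$. Anstee and Sali conjectured that $\forb(n,P)=\Theta(n^{f(P)})$, where $n^{f(P)}$ is the size of the best product construction. We prove that this prediction fails by essentially the largest possible amount: $\forb(n,P)=O(n^{2f(P)+2})$ always holds, and there are matrices with $\forb(n,P)\ge n^{(2-o(1))f(P)}$ as $f(P)\to\infty$. Almost every matrix with a large fixed number of columns comes close to this behavior. We also solve a problem of Kor\'andi, Pach and Tomon on homogeneous submatrices: an $n\times n$ matrix with $\eps n^2$ 0-entries and no $2\times 4$ checkerboard submatrix contains a square all-0 submatrix of size $\Omega(\eps n/\alpha(1/\eps))$, which is best possible.
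\end{abstract}

\section{Introduction}

Forbidding a single submatrix restricts a zero-one matrix in several ways. It cannot have many different columns, and it tends to contain large submatrices whose entries are all equal. In both cases, there is a simple construction that is expected to mark the limit: a product of a few standard matrices in the first, and a blow-up of a sparse matrix in the second. In this paper, we determine how good these constructions are. Products can miss almost half of the correct exponent, while blow-ups are essentially optimal for checkerboard matrices.

A matrix $A$ is \emph{$P$-free} if it has no submatrix equal to $P$, and it is \emph{unordered $P$-free} if this remains true after every permutation of its rows and columns. Let $\forb(n,P)$ denote the maximum number of distinct columns in an unordered $P$-free zero-one matrix with $n$ rows. If $P$ has $k$ rows, then
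\begin{equation}\label{eq:general}
\forb(n,P)=O(n^k).
\end{equation}
This follows from the Sauer--Shelah lemma when the columns of $P$ are distinct, and it is a result of F\"uredi in general (see \cite{AF86,A13}). The main problem of the area is to find the correct exponent for each $P$.

The \emph{product} $A_1\times\dots\times A_p$ is the matrix whose columns are obtained by writing a column of $A_1$, a column of $A_2$, and so on, below each other, in all possible ways. Let $I_t$ be the $t\times t$ identity matrix, let $I_t^c$ be its complement, and let $T_t$ be the $t\times t$ matrix with 1-entries on and above the diagonal and 0-entries below it. A \emph{standard product} is a product whose factors belong to $\{I_t,I_t^c,T_t\}$. Define $f(P)$ as the largest $p\ge 0$ for which the types of $p$ factors can be chosen so that their product is unordered $P$-free for every $t$. Such a product has $pt$ rows and $t^p$ distinct columns, so $\forb(n,P)=\Omega(n^{f(P)})$. In 2005, Anstee and Sali \cite{AS05} conjectured that this construction is always optimal, that is,
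\[ \forb(n,P)=\Theta(n^{f(P)}). \]
They proved this for matrices with three rows, and Anstee and Keevash \cite{AK06} proved it for matrices with two columns. The survey \cite{A13} lists many other cases. Recently, Wu \cite{Wu} disproved the conjecture by a random alteration argument, which gives $\forb(n,P)=\Omega(n^{10/3})$ for a $6\times 4$ matrix with $f(P)=3$.

This example is consistent with the possibility that $f(P)$ determines the exponent up to rounding, or at least asymptotically. Our main result shows that it does not.

\begin{theorem}\label{thm:main}
For every large enough $k$ divisible by 4, there is a zero-one matrix $P$ with $k$ rows and distinct columns such that $f(P)=k/2$ and
\[ \forb(n,P)=\Omega\Big(n^{k-5\sqrt{k\ln k}}\Big). \]
\end{theorem}

For these matrices, the true exponent is close to the general upper bound \eqref{eq:general}, and it is almost twice the predicted one. A short argument shows that nothing worse can happen.

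\begin{prop}\label{prop:upper}
Every zero-one matrix $P$ satisfies $\forb(n,P)=O(n^{2f(P)+2})$.
\end{prop}

Together, these statements say that the largest exponent of $\forb(n,P)$ over all $P$ with $f(P)\le p$ is $(2-o(1))p$. Moreover, the matrices in Theorem~\ref{thm:main} are not exceptional. Among tall matrices with a fixed large number of columns, a similar gap is the rule.

\begin{theorem}\label{thm:random}
For every $\eta>0$, there is an $\ell_0$ such that the following holds for each fixed $\ell\ge \ell_0$. If $P$ is a uniformly random $k\times\ell$ zero-one matrix, then with probability tending to 1 as $k\to\infty$,
\[ f(P)=\Big(\frac12+o(1)\Big)k \qquad\text{and}\qquad \forb(n,P)=\Omega\big(n^{(1-\eta)k}\big). \]
\end{theorem}

\medskip
Our second topic is the size of homogeneous submatrices, that is, submatrices whose entries are all equal. Let $P_m$ be the $2\times m$ \emph{checkerboard} matrix, in which $P_m(i,j)=1$ if and only if $i+j$ is even. Let $\delta_k(\eps)$ be the supremum of those $\delta$ for which every $P_{2k}$-free $n\times n$ zero-one matrix with at least $\eps n^2$ 0-entries has a $\delta n\times\delta n$ all-0 submatrix. Kor\'andi, Pach and Tomon \cite{KPT} proved that $\delta_1(\eps)=\Theta(\eps)$, and that $\delta_k(\eps)=\Omega(\eps^4)$ for every $k$. By blowing up a matrix of F\"uredi and Hajnal \cite{FH}, they also showed that $\delta_2(\eps)=O(\eps/\alpha(1/\eps))$, where $\alpha$ is the inverse Ackermann function. They asked for the order of magnitude of $\delta_2(\eps)$, and expected it to be near their upper bound. We prove that this upper bound is exact, and we settle the longer checkerboards, as well.

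\begin{theorem}\label{thm:checker}
As $\eps\to 0$, we have
\[ \delta_2(\eps)=\Theta\Big(\frac{\eps}{\alpha(1/\eps)}\Big), \qquad\text{and}\qquad \delta_k(\eps)=\eps\cdot 2^{-(1+o(1))\alpha(1/\eps)^{k-2}/(k-2)!} \]
for every fixed $k\ge 3$.
\end{theorem}

\bigskip
In Section~\ref{sec:results}, we formulate the more general statements behind these theorems. Section~\ref{sec:tools} contains the results we quote and the proof of Proposition~\ref{prop:upper}. The number of columns is treated in Sections~\ref{sec:cliques}--\ref{sec:random}, and homogeneous submatrices in Sections~\ref{sec:alt} and~\ref{sec:light}. These two parts can be read independently. A geometric application and some open problems are given in Sections~\ref{sec:applications} and~\ref{sec:remarks}.

\section{Forbidden submatrices}\label{sec:results}

Theorems~\ref{thm:main} and~\ref{thm:random} come from a general lower bound. We say that a set of rows of $P$ is \emph{covered} if some column of $P$ has a 1-entry in each of these rows.

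\begin{theorem}\label{thm:cliques}
Let $1\le r\le h\le n$ be integers, and let $P$ be a zero-one matrix with $k$ rows that has $m\ge 1$ covered sets of size $r$. Then
\[ \forb(n,P)\ge \binom nh\, n^{-(k+h)\binom hr/m}-1. \]
\end{theorem}

Suppose that $r$ is large, but much smaller than $k$, and a constant proportion of the $r$-sets are covered. Then we can take $h$ close to $k$ and still have $\binom hr/m$ close to 0, so the exponent is close to $k$. Of course, this is only useful if $f(P)$ is small. The point is that $f(P)$ drops to about $k/2$ as soon as the rows can be split into suitable groups of four, and such a splitting is compatible with having many covered sets.

\medskip
The lower bounds in Theorem~\ref{thm:checker} follow from a Zarankiewicz-type theorem. Two rows \emph{alternate} on the columns $j_1<\dots<j_m$ if one of them reads $0,1,0,\dots$ and the other reads $1,0,1,\dots$ in these columns. Let $\lambda^*_s(N)$ be the maximum length of a \emph{double Davenport--Schinzel sequence} of order $s$ on $N$ symbols. This is a sequence in which neighboring terms are different, and which has no subsequence $a\,bb\,aa\,bb\dots$ consisting of $s+2$ alternating runs, where $a\ne b$, the first and last runs have length one, and the others have length two.

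\begin{theorem}\label{thm:alt}
Let $s\ge 1$ and $1\le t\le n$. Let $A$ be an $n\times n$ zero-one matrix with no $t\times t$ all-0 submatrix, in which no two rows alternate on $s+2$ columns. Then the number of 0-entries in $A$ is at most
\[ 4t^2\lambda^*_s\Big(\Big\lceil\frac n{2t}\Big\rceil\Big)+11tn. \]
\end{theorem}

The same method applies to forbidden matrices with any number of rows. It was shown in \cite{KPT} that if $P$ has at most one 1-entry in each column, then forbidding both $P$ and its complement $P^c$ forces a homogeneous submatrix of linear size. We obtain a density version of this with an almost linear dependence on the density.

\begin{theorem}\label{thm:light}
Let $P$ be a zero-one matrix with at most one 1-entry in each column. There are constants $c,C>0$ such that every $n\times n$ zero-one matrix that is $P$-free and $P^c$-free, and has at least $\eps n^2>0$ 0-entries, contains a square all-0 submatrix of size at least $c\eps 2^{-\alpha(1/\eps)^C}n$.
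\end{theorem}

\section{Notation, preliminaries--Proof of Proposition~\ref{prop:upper}}\label{sec:tools}

We write $A(i,j)$ for the entry of $A$ in row $i$ and column $j$, and $[n]$ for $\{1,\dots,n\}$. For sets of integers, $X<Y$ means that every element of $X$ is smaller than every element of $Y$. A \emph{copy} of $P$ in $A$ is a submatrix whose rows and columns can be permuted to give $P$. In bounds on $\forb(n,P)$, the implicit constants may depend on $P$.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Suppose that $P$ has $k$ rows, and let $p=f(P)+1$. For some $t$, the product of $p$ factors equal to $I_t$ contains a copy of $P$, so each column of $P$ has at most $p$ 1-entries. Using $I_t^c$ instead, we see that each column has at most $p$ 0-entries. Hence,
\begin{equation}\label{eq:rows}
k\le 2f(P)+2,
\end{equation}
and the statement follows from \eqref{eq:general}.
\end{proof}

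The rest of this section is only needed for the results on homogeneous submatrices. Let $\lambda_s(N)$ be the maximum length of an ordinary Davenport--Schinzel sequence of order $s$ on $N$ symbols. In such a sequence, neighboring terms are different, and there is no subsequence $abab\dots$ of length $s+2$ with $a\neq b$. Clearly, $\lambda_s(N)\le\lambda_s^*(N)$. The upper bounds in the next theorem are due to Pettie \cite{P11,P15}, and the lower bound to Agarwal, Sharir and Shor \cite{ASS}.

\begin{theorem}[Agarwal, Sharir, Shor; Pettie]\label{thm:DS}
We have $\lambda^*_3(N)=O(N\alpha(N))$. For fixed $s\ge 4$ and $u=\lfloor (s-2)/2\rfloor$, both $\lambda_s(N)$ and $\lambda^*_s(N)$ are of the form $N2^{(1+o(1))\alpha(N)^u/u!}$.
\end{theorem}

A zero-one matrix contains the \emph{pattern} $Q$ if it has a submatrix of the same dimensions as $Q$ with a 1-entry wherever $Q$ has one. Let $\ex(N,Q)$ be the maximum number of 1-entries in an $N\times N$ zero-one matrix without the pattern $Q$. The following consequence of a bound of Klazar \cite{Kl92} can be found in \cite{Ke09}.

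\begin{theorem}[Klazar; Keszegh]\label{thm:klazar}
If $Q$ has exactly one 1-entry in each column, then $\ex(N,Q)=O(N2^{\alpha(N)^C})$ for some constant $C=C(Q)$.
\end{theorem}

We will also use the standard fact that $\alpha$ is nondecreasing and $\alpha(Kx^2)\le\alpha(x)+O(1)$ for every fixed $K$, along with a simple calculation.

\begin{lemma}\label{lem:solve}
Let $\beta$ be a positive nondecreasing function with $\beta(x)=O(\sqrt x)$. There is a constant $K$ such that if $1\le w\le n$, $\eps>0$ and $\eps n\le w\beta(\lceil n/w\rceil)$, then $w\ge \eps n/\beta(K/\eps^2)$.
\end{lemma}

\begin{proof}
Let $x=\lceil n/w\rceil$. Then $x\le 2n/w\le 2\beta(x)/\eps=O(\sqrt x/\eps)$. Thus $x\le K/\eps^2$ for a suitable $K$, and $\beta(x)\le\beta(K/\eps^2)$.
\end{proof}

\section{Cliques in random hypergraphs--Proof of Theorem~\ref{thm:cliques}}\label{sec:cliques}

Like the example in \cite{Wu}, our construction is random. However, we do not select the columns independently. We select a hypergraph of much lower uniformity, and use all of its cliques of a given size as columns. A copy of $P$ then requires many edges of the hypergraph, while a single column requires comparatively few.

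\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
Let $H$ be the $r$-uniform hypergraph on $[k]$ whose $m$ edges are the covered $r$-sets of $P$. Given an $r$-uniform hypergraph $G$ on $[n]$, an \emph{embedding} of $H$ is an injection $[k]\to[n]$ that takes every edge of $H$ to an edge of $G$. An \emph{$h$-clique} is a set of $h$ vertices all of whose $r$-subsets are edges. Let $A_G$ be the matrix with $n$ rows whose columns are the characteristic vectors of the $h$-cliques of $G$. These columns are distinct.

\begin{claim}\label{claim:free}
If $H$ has no embedding in $G$, then $A_G$ is unordered $P$-free.
\end{claim}

\begin{proof}
Suppose that $A_G$ has a copy of $P$, in which row $i$ of $P$ is represented by row $\varphi(i)$ of $A_G$. If $S$ is an edge of $H$, then some column of $P$ has only 1-entries in $S$, so some column of $A_G$ has only 1-entries in $\varphi(S)$. This means that the $r$-set $\varphi(S)$ lies in an $h$-clique, and so it is an edge of $G$. Hence, $\varphi$ is an embedding.
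\end{proof}

Now let $G$ contain each $r$-subset of $[n]$ independently with probability $p=n^{-(k+h)/m}$. Let $Z$ be the number of $h$-cliques in $G$, and let $\mathcal E$ be the event that $H$ has an embedding. There are at most $n^k$ injections, so
\[ \mathbb P(\mathcal E)\le n^kp^m=n^{-h}. \]
As $Z\le n^h$ always holds, the outcomes in $\mathcal E$ contribute at most 1 to the expectation of $Z$. Therefore,
\[ \mathbb E\big[Z\cdot \mathbf 1_{\mathcal E^c}\big]\ge \binom nh p^{\binom hr}-1. \]
If the right-hand side is not positive, there is nothing to prove. Otherwise, some $G$ has at least this many $h$-cliques and no embedding of $H$, and Claim~\ref{claim:free} finishes the proof.
\end{proof}

\section{Products of paths--Proof of Theorem~\ref{thm:main}}\label{sec:paths}

Our forbidden matrices are built from the incidence matrix of the path with three edges,
\[ B=\begin{pmatrix}1&0&0\\ 1&1&0\\ 0&1&1\\ 0&0&1\end{pmatrix}. \]
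The rows of $B$ can be paired up in two useful ways. Rows 1 and 3 are complements of each other, and so are rows 2 and 4. On the other hand, rows 1 and 2 are \emph{nested}, meaning that one of them is at least the other in every column, and so are rows 3 and 4. The first pairing fits into the factors $I_t$ and $I_t^c$, and the second one fits into $T_t$.

Let us call four rows of a matrix a \emph{block} if they can be ordered so that the restriction of every column to them is a column of $B$.

\begin{lemma}\label{lem:blocks}
Let $P$ be a zero-one matrix with distinct columns whose rows can be partitioned into $q$ blocks and $z$ single rows. Then $f(P)\le 2q+z$.
\end{lemma}

\begin{proof}
Let $t\ge 3$, and consider a standard product with at least $2q+z+1$ factors. We need to find a copy of $P$ in it. Reserve one factor for each single row. Among any $2q+1$ of the remaining factors, we can form $q$ disjoint pairs such that in each pair, either both factors are $T_t$ or neither of them is. Reserve one such pair for each block.

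A single row of $P$ is sent to the second row of its factor, which contains both 0 and 1. If a block has two factors from $\{I_t,I_t^c\}$, then we send its rows 1 and 3 to the first two rows of one factor, and its rows 2 and 4 to the first two rows of the other. Here the columns of $P$ only take the values $(1,0)$ and $(0,1)$, and both occur in the first two rows of $I_t$ and of $I_t^c$. If a block has two factors $T_t$, then we send its rows 2 and 1, in this order, to the second and third rows of one factor, and its rows 3 and 4 to the second and third rows of the other. Here the columns of $P$ only take the values $(0,0)$, $(1,0)$ and $(1,1)$, and all three occur in these rows of $T_t$.

Thus, for every column of $P$, we can choose a column in each factor that has the required entries in the selected rows. Together, they form a column of the product. Different columns of $P$ give different columns of the product, because they differ in one of the selected rows.
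\end{proof}

Let $B^q=B\times\dots\times B$ be the product of $q$ copies of $B$. It has $4q$ rows, which form $q$ blocks in the obvious way, and $3^q$ distinct columns.

\begin{lemma}\label{lem:exact}
For every $q\ge 1$, we have $f(B^q)=2q$.
\end{lemma}

\begin{proof}
The upper bound follows from Lemma~\ref{lem:blocks}. For the lower bound, suppose that the product of one factor $T_t$ and $2q-1$ factors $I_t$ contains a copy of $B^q$. The rows of $B^q$ sent to $T_t$ are pairwise nested. The rows sent to the same factor $I_t$ are pairwise \emph{disjoint}, that is, no column has a 1-entry in two of them.

Two rows from different blocks of $B^q$ are neither nested nor disjoint, because all four pairs of values occur in them. Within a block, the nested pairs are $\{1,2\}$ and $\{3,4\}$, and the disjoint pairs are $\{1,3\}$, $\{1,4\}$ and $\{2,4\}$. So each factor receives at most two rows. As there are $2q$ factors and $4q$ rows, each factor receives exactly two rows, and they belong to the same block. The factor $T_t$ receives the pair $\{1,2\}$ or $\{3,4\}$ of some block. The other two rows of this block must then be sent to a common factor $I_t$, but they are not disjoint, a contradiction.
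\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=4q$ and $P=B^q$, so $f(P)=k/2$ by Lemma~\ref{lem:exact}. Set
\[ r=\Big\lceil \tfrac12\sqrt{k\ln k}\,\Big\rceil \qquad\text{and}\qquad h=\Big\lfloor\Big(1-\frac{\ln k}{r}\Big)(k-4r)\Big\rfloor. \]
If $k$ is large enough, then $\ln k<r<q$ and $r\le h\le k$.

Every row of $B$ contains a 1-entry, so every set of rows of $P$ that meets each block at most once is covered. The number $m$ of covered $r$-sets therefore satisfies
\[ m\ge 4^r\binom qr\ge \frac{(k-4r)^r}{r!}, \]
and hence
\[ \frac{\binom hr}{m}\le\Big(\frac h{k-4r}\Big)^r\le\Big(1-\frac{\ln k}r\Big)^r\le\frac1k. \]
As $k+h\le 2k$, Theorem~\ref{thm:cliques} gives $\forb(n,P)\ge\binom nh n^{-2}-1=\Omega(n^{h-2})$. Finally,
\[ h-2\ge k-4r-\frac{k\ln k}{r}-3\ge k-4\sqrt{k\ln k}-7\ge k-5\sqrt{k\ln k} \]
for large enough $k$.
\end{proof}

\section{Random matrices--Proof of Theorem~\ref{thm:random}}\label{sec:random}

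The only property of a random matrix that we need is that its rows are evenly distributed. In this section, $\ell\ge 4$ is fixed, and $o(1)$ refers to $k\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
By the law of large numbers, with probability tending to 1, every vector in $\{0,1\}^\ell$ appears $(1+o(1))k/2^\ell$ times as a row of $P$. Assume that this is the case. In particular, the columns of $P$ are distinct.

Let us first estimate $f(P)$. For $x\in\{0,1\}^{\ell-1}$, let $x^c$ denote its complement, and consider the four vectors
\[ (0,x),\qquad (1,x),\qquad (1,x^c),\qquad (0,x^c). \]
If we write them below each other in this order, then the first column is $(0,1,1,0)$, and every other column is $(1,1,0,0)$ or $(0,0,1,1)$. So four rows with these values form a block. Taking one $x$ from each complementary pair, these quadruples partition $\{0,1\}^\ell$. It follows that all but $o(k)$ rows of $P$ can be partitioned into blocks, and Lemma~\ref{lem:blocks} gives $f(P)\le(1/2+o(1))k$. The matching lower bound is \eqref{eq:rows}.

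Now let $r=\lfloor\log_2\ell\rfloor$. The distribution of $r$ distinct random rows of $P$ converges to that of $r$ independent uniform vectors in $\{0,1\}^\ell$. So the proportion of covered $r$-sets tends to
\[ 1-(1-2^{-r})^\ell\ge 1-\frac1e>\frac12, \]
and their number is $m\ge\frac12\binom kr$ for large $k$. Let $h=\lfloor(1-\frac{\ln r}{r})k\rfloor$. Then $r\le h\le k$ for large $k$, and
\[ \frac{\binom hr}{m}\le 2\Big(\frac hk\Big)^r\le\frac2r. \]
By Theorem~\ref{thm:cliques}, we have $\forb(n,P)\ge\binom nh n^{-4k/r}-1$, where
\[ h-\frac{4k}r\ge\Big(1-\frac{\ln r+5}{r}\Big)k \]
once $k\ge r$. We may assume that $\eta<1$, and it remains to choose $\ell_0$ so large that $(\ln r+5)/r\le\eta$ for every $\ell\ge\ell_0$.
\end{proof}

Note that this argument gives $\eta=O(\log\log\ell/\log\ell)$.

\section{Checkerboard matrices--Proof of Theorems~\ref{thm:alt} and~\ref{thm:checker}}\label{sec:alt}

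We start by passing to a small set of rows in which most sets of consecutive 0-entries belong to a single row. This step is in the spirit of the random sampling method of Clarkson and Shor \cite{CS}.

Let $A$ be an $n\times n$ zero-one matrix, let $w$ be a positive integer, and let $0<\theta\le 1$. In each row, split the columns containing a 0-entry into consecutive sets of size $w$, going from left to right, and discard the fewer than $w$ columns that remain. We call these sets the \emph{groups} of the row. Groups of different rows are regarded as different, even if they consist of the same columns. The \emph{start} of a group is its first column. A row is \emph{close} to a group $J$ if it has at least $\theta w$ 0-entries in the columns of $J$. Given a set $R$ of rows, a group of a row $a\in R$ is \emph{isolated in $R$} if no row of $R\setminus\{a\}$ is close to it.

\begin{lemma}\label{lem:isolated}
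Suppose that $A$ has $E$ 0-entries, and it has no $w\times w$ submatrix with at least $\theta w$ 0-entries in each row. Then there is a set $R$ of at most $\lceil n/(2w)\rceil$ rows in which at least $(E-wn)/(4w^2)$ groups are isolated.
\end{lemma}

\begin{proof}
We may assume that $n\ge2$. There are at least $E/w-n$ groups, and by our assumption, fewer than $w$ rows are close to each of them. Partition the rows at random into $2w$ classes whose sizes are fixed and differ by at most one. Two given rows fall into the same class with probability at most
\[ \frac{\lceil n/(2w)\rceil-1}{n-1}\le\frac1{2w}. \]
So each group is isolated in the class of its row with probability at least $1/2$. Fix a partition for which this happens to at least half of the groups, and let $R$ be the class with the largest number of isolated groups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
Let $E$ be the number of 0-entries in $A$, and let $N=\lceil n/(2t)\rceil$. Apply Lemma~\ref{lem:isolated} with $w=t$ and $\theta=1$ to get a set $R$ of at most $N$ rows. If $J$ is an isolated group of $a\in R$, then for every other row $b\in R$, there is a column $j\in J$ with $A(a,j)=0$ and $A(b,j)=1$.

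In each row of $R$, \emph{mark} all isolated groups except for the first one. Order the marked groups by their starts, breaking ties arbitrarily, and replace each of them by its row. This gives a sequence $\sigma$ on at most $N$ symbols, whose length is at least $(E-tn)/(4t^2)-N$.

\begin{claim}
The sequence $\sigma$ has no subsequence $a\,bb\,aa\dots$ with $a\ne b$ consisting of $s+2$ alternating runs, where the first and last runs have length one, and the others have length two.
\end{claim}

\begin{proof}
Suppose it does. We choose an isolated group $J_i$ for the $i$'th run, as follows. Let $J_1$ be the unmarked isolated group of row $a$. For $i\ge 2$, let $J_i$ be the group that corresponds to the first term of the $i$'th run.

Let $i\le s+1$. Then $J_i$ is an earlier group of the same row as the group $J'$ that corresponds to the last term of the $i$'th run, so $J_i<J'$. Also, $J_{i+1}$ does not start before $J'$. Hence, $J_1<\dots<J_{s+2}$, and these groups belong to $a$ and $b$ alternately. In each $J_i$, choose a column where its own row has a 0-entry and the other row has a 1-entry. Then $a$ and $b$ alternate on $s+2$ columns, a contradiction.
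\end{proof}

If two neighboring terms of $\sigma$ are equal, then the starts of their groups differ by at least $t$. As the starts do not decrease along $\sigma$, this happens at most $n/t$ times. Deleting the second term of each such pair, we obtain a double Davenport--Schinzel sequence of order $s$. Therefore,
\[ \frac{E-tn}{4t^2}-N-\frac nt\le\lambda_s^*(N). \]
Using $N\le 3n/(2t)$, we get $E\le 4t^2\lambda_s^*(N)+11tn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:checker}]
We begin with the lower bounds. Let $A$ be a $P_{2k}$-free $n\times n$ matrix with at least $\eps n^2$ 0-entries, and let $s=2k-1$. No two rows of $A$ alternate on $s+2=2k+1$ columns, as either the first $2k$ or the last $2k$ of these columns would form $P_{2k}$.

Let $t-1$ be the size of the largest square all-0 submatrix of $A$. Then $t\ge 2$, and we may assume that $t\le n$. Let $\beta\ge 1$ be a nondecreasing function such that $\lambda_s^*(x)\le x\beta(x)$ and $\beta(x)=O(\sqrt x)$. As $\lceil n/(2t)\rceil\le\lceil n/t\rceil\le 2n/t$, Theorem~\ref{thm:alt} gives
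\[ \eps n^2\le 19\,tn\,\beta(\lceil n/t\rceil). \]
By Lemma~\ref{lem:solve}, we have
\[ t-1\ge \frac t2\ge\frac{\eps n}{38\,\beta(K/\eps^2)} \]
for some constant $K$. According to Theorem~\ref{thm:DS}, we can take $\beta(x)=O(\alpha(x))$ for $k=2$, and $\beta(x)=2^{(1+o(1))\alpha(x)^{k-2}/(k-2)!}$ for $k\ge 3$. Since $\alpha(K/\eps^2)\le\alpha(1/\eps)+O(1)$, both lower bounds follow.

\medskip
The upper bound on $\delta_2(\eps)$ is proved in \cite[Section 4]{KPT}, and we extend the blow-up construction given there to $k\ge 3$. Take a Davenport--Schinzel sequence of order $s=2k-1$ and length $\lambda_s(N)$ on the symbols $1,\dots,N$, numbered in the order of their first appearance. Cut it into $N$ intervals of length at least $L=\lfloor\lambda_s(N)/N\rfloor$. Define the $N\times N$ matrix $D$ by setting $D(i,j)=0$ if the symbol $i$ appears in the $j$'th interval, and $D(i,j)=1$ otherwise.

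Each interval is itself a Davenport--Schinzel sequence, and $\lambda_s(x)=x^{1+o(1)}$. So every column of $D$ contains at least
\[ L^{1-o(1)}=2^{(1-o(1))\alpha(N)^{k-2}/(k-2)!} \]
0-entries. Also, there are no rows $i<i'$ and columns $j_1<\dots<j_{2k}$ such that $D$ has 0-entries at $(i',j_1),(i,j_2),(i',j_3),\dots,(i,j_{2k})$. Indeed, together with the first appearance of $i$, these would give an alternating subsequence of length $2k+1=s+2$. In particular, $D$ is $P_{2k}$-free, and it has no $2\times 2k$ all-0 submatrix.

Let $n$ be a multiple of $N$, and let $A$ be obtained from $D$ by repeating every row and every column $n/N$ times. The two rows of $P_{2k}$ are different, and so are any two neighboring columns, so $A$ is still $P_{2k}$-free. An all-0 submatrix of $A$ comes from a single row of $D$ or from fewer than $2k$ columns of $D$, so one of its sides is smaller than $2kn/N$.

Now fix $0<\eta<1$, and for small $\eps$, let $d=2^{(1-\eta)\alpha(1/\eps)^{k-2}/(k-2)!}$ and $N=\lfloor d/\eps\rfloor\ge 1/\eps$. Then every column of $D$ has at least $d\ge\eps N$ 0-entries, so $A$ has at least $\eps n^2$ 0-entries. This shows that $\delta_k(\eps)\le 2k/N\le 4k\eps/d$. As $\eta$ was arbitrary, the proof is complete.
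\end{proof}

\section{Matrices with at most one 1 per column--Proof of Theorem~\ref{thm:light}}\label{sec:light}

With more than two rows, an isolated group has to avoid several other rows at the same time, so we use Lemma~\ref{lem:isolated} with $\theta<1$. This only produces a submatrix of constant density, which we turn into an all-0 submatrix by two known results. The first is \cite[Lemma 7.2]{KPT}, and the second is from \cite[Section 2]{SSS}.

\begin{lemma}[Kor\'andi, Pach, Tomon]\label{lem:KPT}
If $P$ has at most one 1-entry in each column, then there is a $\gamma>0$ such that every $P$-free $w\times w$ zero-one matrix with at most $\gamma w^2$ 1-entries has a $\gamma w\times\gamma w$ all-0 submatrix.
\end{lemma}

\begin{lemma}[Scott, Seymour, Spirkl]\label{lem:SSS}
For every zero-one matrix $P$ and all $\gamma,\theta>0$, there is a $\delta>0$ with the following property. Every $P$-free $w\times w$ zero-one matrix with at least $\theta w^2$ 0-entries has a submatrix with at least $\delta w$ rows and at least $\delta w$ columns, in which at most a $\gamma$ proportion of the entries are 1.
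\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
By adding a row and some columns to $P^c$, we can get a matrix $F$ with exactly one 0-entry in each column and at least one 0-entry in each row. Suppose that $F$ has $k$ rows and $\ell$ columns, and let $Q$ be obtained from $F^c$ by writing each column twice in a row.

By averaging, the submatrix in Lemma~\ref{lem:SSS} can be taken to be square. So the two lemmas give a constant $0<\delta\le1$ such that every $P$-free $w\times w$ matrix with at least $w^2/k$ 0-entries has a square all-0 submatrix of size at least $\delta w$.

Let $A$ be as in the theorem. It is $F$-free, because it is $P^c$-free. Let $t-1\ge 1$ be the size of its largest square all-0 submatrix, and let $w=\lceil t/\delta\rceil$. If $w>n$, then $t>\delta n$ and we are done, so assume that $w\le n$. By the choice of $w$, we can apply Lemma~\ref{lem:isolated} with $\theta=1/k$. Let $R$ be the set of rows it provides.

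Split the columns of $A$ into $M=\lceil n/w\rceil$ intervals of length at most $w$. Define the $|R|\times M$ matrix $D$ by setting $D(a,i)=1$ if an isolated group of row $a$ starts in the $i$'th interval. Two groups of the same row never start in the same interval, so $D$ has at least $(\eps n^2-wn)/(4w^2)$ 1-entries.

\begin{claim}
The matrix $D$ does not contain the pattern $Q$.
\end{claim}

\begin{proof}
Suppose that $Q$ appears in the rows $a_1<\dots<a_k$ and the columns $i_1<i_1'<\dots<i_\ell<i_\ell'$. If the $j$'th column of $F$ has its 0-entry in row $p$, then $a_p$ has isolated groups starting in the intervals $i_j$ and $i_j'$. Let $J_j$ be the first of these groups. It ends before the second one starts, so $J_1<\dots<J_\ell$. Each of the other $k-1$ selected rows has fewer than $w/k$ 0-entries in $J_j$. Hence, in some column of $J_j$, the only selected row with a 0-entry is $a_p$. These $\ell$ columns and the selected rows form $F$ in $A$, a contradiction.
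\end{proof}

As $|R|\le M\le 2n/w$, the claim gives
\[ \eps n^2\le wn+4w^2\ex(M,Q)\le wn\Big(1+\frac{8\ex(M,Q)}{M}\Big). \]
By Theorem~\ref{thm:klazar} and Lemma~\ref{lem:solve}, we get $w=\Omega(\eps 2^{-\alpha(K/\eps^2)^{C'}}n)$ for some constants $K$ and $C'$. The theorem follows, because $t-1\ge\delta w/4$ and $\alpha(K/\eps^2)\le\alpha(1/\eps)+O(1)$.
\end{proof}

\section{An application to points and curves}\label{sec:applications}

Zarankiewicz's problem for geometric incidence graphs asks for the number of edges when there is no $K_{t,t}$. Chan and Har-Peled \cite{CH} studied it for many families of regions using shallow cuttings, and Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST} proved bounds of the form $O(tn)$ in several planar settings. Theorem~\ref{thm:alt} gives a bound for the regions below curves that may intersect a bounded number of times.

\begin{corollary}
Let $1\le t\le n$. Consider $n$ points in the plane and the graphs of $n$ continuous functions $\mathbb R\to\mathbb R$, any two of which meet at most $s$ times. Suppose that there are no $t$ points and $t$ curves such that each of these points lies strictly below each of these curves. Then the number of pairs consisting of a curve and a point strictly below it is $O(t^2\lambda_s^*(\lceil n/t\rceil))$. For $s=3$, this is $O(tn\,\alpha(n/t))$.
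\end{corollary}

\begin{proof}
Let the rows of $A$ correspond to the curves, and the columns to the points, ordered by their $x$-coordinates. Put a 0-entry where the point lies strictly below the curve, and a 1-entry elsewhere. If two rows alternated on $s+2$ columns, then the difference of the two functions would change sign at least $s+1$ times, which is impossible. So Theorem~\ref{thm:alt} applies, and its second term is absorbed because $\lambda_s^*(N)\ge N$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:main} and Proposition~\ref{prop:upper} determine asymptotically how much the exponent of $\forb(n,P)$ can exceed $f(P)$, but they do not give the exponent of any particular matrix. For $B^q$, with $k=4q$ rows, we only know that it lies between $k-O(\sqrt{k\log k})$ and $k$. It would be interesting to decide whether the difference from $k$ grows as a power of $k$. For the random matrices in Theorem~\ref{thm:random}, one can ask whether the bound $\eta=O(\log\log\ell/\log\ell)$ has the right order.

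\medskip
The number of columns also deserves attention. The product construction is optimal for all matrices with two columns \cite{AK06}, and the example of Wu has four. For a fixed $\ell$, what is the largest possible ratio between the true exponent and $f(P)$, over matrices $P$ with $\ell$ columns and many rows? Our results show that this ratio tends to 2 as $\ell$ grows.

\medskip
Finally, every proposed formula for the exponent has to account for Theorem~\ref{thm:cliques}. Its proof shows that $\forb(n,P)$ is at least the maximum number of $h$-cliques in an $r$-uniform hypergraph on $n$ vertices that avoids the hypergraph of covered $r$-sets of $P$. Thus, generalized Tur\'an numbers of hypergraphs provide lower bounds that no standard product can match, and we expect that they will be needed in any complete solution.

\end{document}
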